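# The Brezis–Peletier problem on arbitrary domains of Carnot groups, and uniqueness in the Korányi ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study extremals of the slightly subcritical Folland–Stein embedding on an arbitrary bounded open subset of a Carnot group. They concentrate at a minimum point of the Robin function, and we determine the energy expansion, the blow-up rate and the Green profile. In the Korányi ball of the Heisenberg group we prove that, near the critical exponent, there is exactly one positive solution of low energy. In particular, the symmetry and the boundary bound assumed by Palatucci and Piccinini hold automatically. We also construct domains in which concentration occurs on the boundary.

## 1. Introduction

### 1.1. Setting

Let $\mathbb G$ be a Carnot group of homogeneous dimension $Q\ge3$, identified with $\mathbb R^N$ by exponential coordinates. Write $\delta_\lambda$ for the dilations, $\nabla=(X_j)$ for the horizontal gradient, and $L=-\sum X_j^2$. Let $\Gamma$ be the fundamental solution of $L$, and put
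$$\Gamma_x(y)=\Gamma(x^{-1}y),\qquad \Gamma_x^k=\min(\Gamma_x,k).$$
We denote by $|x|$ the Carnot–Carathéodory norm, or the Korányi norm if $\mathbb G=\mathbb H^n$. Its balls are $B_r(x)$, with $B_r=B_r(0)$, and $\langle x\rangle=1+|x|$. A subscript $e$ marks Euclidean objects, and $\boldsymbol\delta_x$ is a Dirac mass.

Let $D$ be the completion of $C_c^\infty(\mathbb G)$ for $\langle u,v\rangle=\int\nabla u\cdot\nabla v$, with norm $\|\cdot\|$. For a nonempty bounded open set $\Omega$, let $D_\Omega$ be the closure of $C_c^\infty(\Omega)$ in $D$. Put
$$q=\frac{2Q}{Q-2},\qquad p=q-\varepsilon>2,\qquad \sigma=\frac{\varepsilon}{p},$$
$$S=\inf_{D\setminus0}\frac{\|u\|^2}{\|u\|_q^2},\qquad S_p=\inf_{D_\Omega\setminus0}\frac{\|u\|^2}{\|u\|_p^2},\qquad E=S^{Q/2}.$$
We consider the problem
$$Lu=u^{p-1}\ \text{ in }\Omega,\qquad 0\le u\in D_\Omega,\quad u\ne0.\tag{1}$$

Every solution satisfies $\|u\|^2=\int u^p\ge S_p^{p/(p-2)}$. Solutions attaining equality exist and are called *ground states*. They are the "scalar-normalized maximizers" of [PP].

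A *low-energy sequence* is a sequence of solutions $u_\varepsilon$, $\varepsilon\to0$, with $\|u_\varepsilon\|^2\to E$. It *concentrates at* $x_0$ if $|\nabla u_\varepsilon|^2dx\rightharpoonup E\boldsymbol\delta_{x_0}$. Hölder's inequality and fixed test functions give $S_p\to S$, so ground states form low-energy sequences.

### 1.2. Previous results

In $\mathbb R^N$, the asymptotics are due to Atkinson–Peletier [AP] and Brezis–Peletier [BP] for balls, and to Han [H] and Rey [R] for smooth domains. Ground states concentrate at a minimum of the Robin function (Flucher–Wei [FW]). Flucher, Garroni and Müller [FGM] extended the Robin function to the closure of an irregular domain and showed that its minimum can lie on the boundary. Pistoia and Rey [PR] obtained boundary concentration in such a domain.

In $\mathbb H^n$, Maalaoui, Martino and Pistoia [MMP] constructed concentrating solutions in domains without characteristic points. Palatucci, Piccinini and Temperini [PPT] proved that ground states concentrate at some point of $\overline\Omega$.

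The sharpest result I know is that of Palatucci and Piccinini [PP, Theorem 1.2]. They obtain concentration at the center, the blow-up rate and the Green profile under three hypotheses:

1. $\Omega$ is a Korányi ball centered at $0$.
2. The ground states are invariant under $U(n)$ and under $(z,t)\mapsto(\bar z,-t)$.
3. The ground states are uniformly bounded near $\partial\Omega$.

Earlier versions of [PP], and the announcement [PPT2], stated interior localization results for smooth star-shaped domains with a convexity-type condition near the characteristic set. These statements are not in the current version of [PP] and are not used here. Theorems A and B(a) below cover those domains.

### 1.3. New results

Let $\Pi=\Pi_\Omega$ be the orthogonal projection of $D$ onto $D_\Omega^\perp$. Define the *Robin function* on all of $\mathbb G$ by
$$\mathcal R(x)=\mathcal R_\Omega(x)=\sup_{k>0}\|\Pi\Gamma_x^k\|^2 .$$
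In $\Omega$ this is the usual diagonal of the regular part of the Green function. It attains its minimum $m\in(0,\infty)$ at a point of $\overline\Omega$ (see §2).

Let $\mathcal U$ be the set of continuous $U\in D$ with
$$LU=U^{q-1},\qquad \|U\|^2=E,\qquad 0<U\le U(0)=1,\qquad \sup U/\Gamma<\infty .$$
For $U\in\mathcal U$ set
$$a(U)=\int U^{q-1},\qquad \Lambda(U)=\log\frac{E}{a(U)^2}-\frac2q\int\frac{U^q}{E}\log\frac{U^q}{E}.$$
In $\mathbb H^n$, the Jerison–Lee classification of Sobolev extremals [JL] shows that $\mathcal U$ has a single element, a dilate of $((1+|z|^2)^2+t^2)^{-n/2}$. There we write $a=a(U)$.

**Theorem A.** *Let $\Omega$ be any nonempty bounded open subset of $\mathbb G$. Then $\Lambda$ attains a maximum $\Lambda_*$ on $\mathcal U$, and*
$$\log\frac{S_p}{S}=\frac{\varepsilon}{q}\Big(\log\frac{qm}{\varepsilon}+1-\Lambda_*\Big)+o(\varepsilon).$$
*Given a sequence of ground states with $\varepsilon\to0$, there are a subsequence, a point $x_0\in\overline\Omega$ with $\mathcal R(x_0)=m$, and $U\in\mathcal U$ with $\Lambda(U)=\Lambda_*$, such that:*

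*(i) $u_\varepsilon$ concentrates at $x_0$.*

*(ii) $\varepsilon\|u_\varepsilon\|_\infty^2\to q\,a(U)^2m/E$.*

*(iii) $u_\varepsilon/\sqrt\varepsilon\to\sqrt{E/(qm)}\,G_{x_0}$ locally uniformly in $\Omega\setminus\{x_0\}$, where $G_{x_0}$ is the Green function with pole $x_0$, defined in §2. Moreover $u_\varepsilon=O(\sqrt\varepsilon)$ uniformly outside each neighborhood of $x_0$.*

**Theorem B.**

*(a) If $\limsup_{r\to0}r^{-2Q}|B_r(x)\setminus\Omega|>0$ for every $x\in\partial\Omega$, then all minimum points of $\mathcal R$ lie in $\Omega$. This condition holds for domains with exterior corkscrews. In groups of step at most two it holds for all Euclidean Lipschitz domains.*

*(b) If $\Omega=\{\Gamma>\kappa\}$ is a gauge ball, then $0$ is the unique minimum point of $\mathcal R$, it is nondegenerate, and $m=\kappa$.*

*(c) Every $\mathbb G$ contains a bounded domain $\Omega=\operatorname{int}\overline\Omega$, smooth except at one boundary point $x_*$, in which all ground states concentrate at $x_*$.*

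**Theorem C.** *Let $\Omega\subset\mathbb H^n$ be bounded and open, and let $x_0\in\Omega$ be a nondegenerate critical point of $\mathcal R$. Two low-energy sequences with the same exponents that concentrate at $x_0$ coincide for small $\varepsilon$.*

**Theorem D.** *Let $\Omega=B_R\subset\mathbb H^n$, $n\ge1$, and $\kappa=\Gamma|_{\partial B_R}$. There are $\varepsilon_0,\gamma>0$ such that, for $0<\varepsilon<\varepsilon_0$, problem (1) has exactly one solution $u_\varepsilon$ with $\|u_\varepsilon\|^2\le E+\gamma$. It is the ground state, and it satisfies hypotheses 2 and 3 above. As $\varepsilon\to0$ it concentrates at $0$, and*
$$\varepsilon\|u_\varepsilon\|_\infty^2\to\frac{qa^2\kappa}{E},\qquad \frac{u_\varepsilon}{\sqrt\varepsilon}\to\sqrt{\frac{E}{q\kappa}}\,(\Gamma-\kappa)\quad\text{locally uniformly in }B_R\setminus\{0\}.$$

Theorem A removes all three hypotheses of [PP] and needs no knowledge of the Sobolev extremals. Theorem D recovers the constants of [PP] unconditionally and adds uniqueness. Theorem A with B(a) and B(c) answers the second and third open problems in [PP, §1.1]. Uniqueness is not claimed for solutions of higher energy.

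No boundary regularity theory is used, so characteristic points play no role.

### 1.4. Standard tools

We use the following standard facts; see [F, BLU] for the underlying theory. "Harmonic" refers to $L$.

**(F1)** $\Gamma$ is positive, smooth off $0$, homogeneous of degree $2-Q$, and $\Gamma(x^{-1})=\Gamma(x)$. The operator $Tf=\int\Gamma_xf(x)\,dx$ maps $L^r$ to $L^s$ for $1<r<Q/2$ and $1/s=1/r-2/Q$. It maps $L^{r_1}\cap L^{r_2}$ to bounded continuous functions if $1\le r_1<Q/2<r_2$. For $f\in L^{q'}$ we have $Tf\in D$ and $\langle Tf,\varphi\rangle=\int f\varphi$. Hence $\|Tf\|^2\le S^{-1}\|f\|_{q'}^2$.

**(F2)** $D$ is stable under truncation and embeds compactly in $L^s_{\rm loc}$ for $s<q$. The operator $L$ satisfies interior Hölder and Schauder estimates, and the weak and strong maximum principles.

**(F3)** $\Gamma_x^k\in D$, and $\langle\Gamma_x^k,\varphi\rangle=\int\varphi\,d\omega_x^k$ for continuous $\varphi\in D$. Here
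$$\omega_x^k=|\nabla\Gamma_x|^2\,|\nabla_e\Gamma_x|^{-1}\,\mathcal H^{N-1}\big|_{\{\Gamma_x=k\}}$$
is a probability measure. The integral equals $\varphi(x)$ if $\varphi$ is harmonic near $\{\Gamma_x\ge k\}$.

**(F4)** If $h\in D$ and $Lh=\mu$ is a compactly supported positive measure, then $\|h\|^2=\iint\Gamma_x(y)\,d\mu(x)\,d\mu(y)$.

Let $Z$ be the vector field generating the dilations. For Theorem C we also need the nondegeneracy theorem of Malchiodi and Uguzzoni [MU].

**(MU)** In $\mathbb H^n$, every $\phi\in D$ with $L\phi=(q-1)U^{q-2}\phi$ has the form $c\,(ZU+\frac{Q-2}{2}U)+YU$, where $c\in\mathbb R$ and $Y$ is a right-invariant vector field.

## 2. The Robin function

Call $w\in D$ a *potential* if $\langle w,\varphi\rangle\ge0$ for all $0\le\varphi\in D$. Testing with $w^-$ shows that $w\ge0$. Examples are $\Gamma_x^k$, and $Tf$ for $0\le f\in L^{q'}$.

**Lemma 1.** *If $w$ is a potential, then so is $\Pi w$, and $0\le\Pi w\le w$.*

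*Proof.* Let $0\le\varphi\in D$, and take $\varphi_j\in C_c^\infty(\Omega)$ converging to $\varphi-\Pi\varphi$. The functions $(\varphi_j-\varphi)^+$ have compact support in $\Omega$ and converge weakly to $(\Pi\varphi)^-$. Thus $(\Pi\varphi)^-\in D_\Omega$, and
$$0=\langle\Pi\varphi,(\Pi\varphi)^-\rangle=-\|(\Pi\varphi)^-\|^2.$$
So $\Pi$ preserves positivity. Hence $\Pi w\ge0$ and $\langle\Pi w,\varphi\rangle=\langle w,\Pi\varphi\rangle\ge0$. Finally, $z=w-\Pi w\in D_\Omega$ satisfies $-\|z^-\|^2=\langle w,z^-\rangle\ge0$. ∎

Put $h_x^k=\Pi\Gamma_x^k$. For $k\le l$, Lemma 1 gives $\langle h_x^l,h_x^k\rangle=\langle\Gamma_x^l,h_x^k\rangle\ge\|h_x^k\|^2$. Therefore
$$\|h_x^l-h_x^k\|^2\le\|h_x^l\|^2-\|h_x^k\|^2 .$$
If $\mathcal R(x)<\infty$, it follows that $h_x^k$ converges in $D$ to some $h_x$ with $\|h_x\|^2=\mathcal R(x)$ and $0\le h_x\le\Gamma_x$. We set $G_x=\Gamma_x-h_x$.

As a supremum of continuous functions, $\mathcal R$ is lower semicontinuous. Since $h_x^k=\Gamma_x^k$ a.e. outside $\Omega$, the Sobolev inequality gives
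$$\mathcal R(x)\ge S\,\|\Gamma_x\|^2_{L^q(\mathbb G\setminus\Omega)}.\tag{2}$$
In particular $\mathcal R>0$ everywhere, and $\mathcal R=\infty$ outside $\overline\Omega$.

Let $x\in\Omega$, and let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $x$. For large $k$,
$$h_x=h_x^k=\Pi\big((1-\zeta)\Gamma_x\big).\tag{3}$$
So $x\mapsto h_x$ is a smooth map from $\Omega$ to $D$. Consequently $\mathcal R$ attains a finite positive minimum on $\overline\Omega$.

Elements of $D_\Omega^\perp$ are harmonic in $\Omega$, so (F3) gives
$$\langle h,h_x\rangle=h(x)\qquad(h\in D_\Omega^\perp,\ x\in\Omega).\tag{4}$$
Thus $H(x,y):=h_x(y)=\langle h_x,h_y\rangle$ is smooth and symmetric on $\Omega\times\Omega$, and $\mathcal R(x)=H(x,x)$. Write $G(x,y)=G_x(y)$.

A solution of (1) satisfies
$$u=Tu^{p-1}-\Pi Tu^{p-1}=\int G(\cdot,y)\,u^{p-1}(y)\,dy\le Tu^{p-1}.\tag{5}$$
Since $p<q$, iteration with (F1) shows that $u$ is bounded. It is smooth and positive in each component of $\Omega$ where it does not vanish identically.

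The next lemma is in the spirit of [FGM].

**Lemma 2.** *(a) Let $f_j\in L^\infty$ be probability densities, supported in a fixed bounded set, with $f_j\rightharpoonup\boldsymbol\delta_x$. Then $\liminf\|\Pi Tf_j\|^2\ge\mathcal R(x)$. If $\|\Pi Tf_j\|^2\to\mathcal R(x)<\infty$, then $\Pi Tf_j\to h_x$ in $D$.*

*(b) Let $U\in\mathcal U$ and $f_\rho=a(U)^{-1}\rho^{-Q}U^{q-1}(\delta_{1/\rho}(x^{-1}\,\cdot))$. Then $\limsup_{\rho\to0}\|\Pi Tf_\rho\|^2\le\mathcal R(x)$.*

*Proof.* (a) The functions $w_j=Tf_j$ converge to $\Gamma_x$ in $L^1_{\rm loc}$, and $\|\min(w_j,k)\|^2=\int f_j\min(w_j,k)\le k$. Hence $\min(w_j,k)\rightharpoonup\Gamma_x^k$ in $D$. Since $h_x^k$ is a potential,
$$\langle\Pi w_j,h_x^k\rangle=\langle w_j,h_x^k\rangle\ge\langle\min(w_j,k),h_x^k\rangle\to\|h_x^k\|^2 .$$
Cauchy–Schwarz gives the first claim. Under the second hypothesis, letting $k\to\infty$ gives $\liminf\langle\Pi w_j,h_x\rangle\ge\|h_x\|^2$. Hence $\|\Pi w_j-h_x\|\to0$.

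(b) We may assume $\mathcal R(x)<\infty$. From $U=TU^{q-1}$ and $U^{q-1}\le C\langle y\rangle^{-Q-2}$ we get $U(y)/\Gamma(y)\to a(U)$ at infinity. Indeed, dominated convergence applies on $|z|<|y|/2$, and the rest of the integral defining $TU^{q-1}(y)$ is $O(|y|^{-Q})$.

Let $w=Tf_\rho$ and $l=\rho^{2-Q}$. Then $w\le C_0\Gamma_x^l$ with $C_0$ independent of $\rho$. Fix $k,\theta>0$. For small $\rho$ we have $w\le(1+\theta)\Gamma_x^l$ on $\{\Gamma_x\le2k\}$, and $\Gamma_x^l\le2(\Gamma_x^l-\Gamma_x^k)$ elsewhere. Thus
$$w\le(1+\theta)\Gamma_x^l+2C_0(\Gamma_x^l-\Gamma_x^k).$$
Pairing with the potential $\Pi w$ gives $\|\Pi w\|\le(1+\theta)\|h_x^l\|+2C_0\|h_x^l-h_x^k\|$. Let $\rho\to0$, then $k\to\infty$ and $\theta\to0$. ∎

## 3. Blow-up without boundary assumptions

Let $u=u_\varepsilon$ be a low-energy sequence, extended by zero. Put $M=\|u\|_\infty$ and $\rho=M^{-(p-2)/2}$. Choose any $x_\varepsilon\in\Omega$ with $u(x_\varepsilon)/M\to1$, and set
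$$v(y)=M^{-1}u(x_\varepsilon\delta_\rho y),\qquad \alpha=\int u^{p-1},\qquad f=u^{p-1}/\alpha,\qquad h=\Pi Tf .$$

**Proposition 3.** *Along a subsequence, $M\to\infty$, $M^\varepsilon\to1$, and $v\to U$ in $D$ and a.e., for some $U\in\mathcal U$. Moreover*
$$v(y)\le C\langle y\rangle^{2-Q}.\tag{6}$$

*Proof.* We have $0\le v\le1$, $v\le Tv^{p-1}$, and
$$\|v\|^2=\int v^p=M^{-\varepsilon(Q-2)/2}\|u\|^2.\tag{7}$$
Since $M^p|\Omega|\ge\|u\|^2$, the number $M$ stays away from $0$. Hence $\limsup\|v\|^2\le E$. Pass to a subsequence with $v\to U$ weakly in $D$ and a.e.

*Identification of the limit.* Fix $r_0\in(q',Q/2)$. The functions $v^{p-1}$ are bounded in $L^{r_0}\cap L^\infty$, and $\Gamma\in L^1+L^{r_0'}$. So $Tv^{p-1}\to TU^{q-1}$ at every point. It follows that $TU^{q-1}(0)\ge1$, so $U\neq0$, and that $U\le TU^{q-1}$ a.e. Therefore
$$\int U^q\le\|TU^{q-1}\|^2\le S^{-1}\|U\|_q^{2q-2}.$$
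This gives $\int U^q\ge E$, and then $\|U\|^2\ge S\|U\|_q^2\ge E$.

Hence $v\to U$ strongly in $D$, and $M^\varepsilon\to1$ by (7). Also $U$ is a Sobolev extremal with $\|U\|^2=\int U^q=E$. Its Euler–Lagrange equation is $U=TU^{q-1}$. So $U$ is continuous and $0<U\le U(0)=1$. Since $v$ is supported in $B_{C/\rho}$ and $U>0$ everywhere, $\rho\to0$.

*Decay.* Let $W=v^{p-2}\mathbf 1_{\{|y|>r\}}$ with $r\geq1$. By Hölder's inequality,
$$\|W\|_{Q/2}\le\|v\|_{L^q(|y|>r)}^{p-2}\,|B_{C/\rho}|^{\varepsilon/q}.$$
The last factor tends to $1$. Hence $\limsup_\varepsilon\|W\|_{Q/2}\to0$ as $r\to\infty$.

Take $s=\frac{Q+1}{Q-2}$. From $v\le T\mathbf 1_{B_r}+T(Wv)$ and (F1),
$$\|v\|_s\le C_r+C\|W\|_{Q/2}\|v\|_s .$$
Choosing $r$ large, we obtain $\|v\|_s\le C$. Since $v\le1$, it follows that $\int v^{p-1}\le C$ and that $v^{p-2}$ is bounded in $L^{(Q+2)/4}\cap L^\infty$. As $(Q+2)/4<Q/2$, interpolation and (F1) give $\limsup_\varepsilon\|TW\|_\infty\to0$ as $r\to\infty$.

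Let $K=\sup\langle y\rangle^{Q-2}v(y)$, which is finite. For $|y|\ge2r$, split the integral $Tv^{p-1}(y)$ into the parts outside and inside $B_{|y|/2}(y)$. This gives
$$v(y)\le C|y|^{2-Q}\Big(\int v^{p-1}+K\|TW\|_\infty\Big).$$
For large fixed $r$ and small $\varepsilon$ we get $K\le C_r+K/2$. This proves (6), and hence $U\in\mathcal U$. ∎

Passing to a further subsequence, let $x_\varepsilon\to x_0\in\overline\Omega$. Then $u$ concentrates at $x_0$. By (6) and dominated convergence,
$$M^2\rho^{Q-2}\to1,\qquad M\alpha\to a(U),\qquad f\rightharpoonup\boldsymbol\delta_{x_0},\qquad u(y)\le CM^{-1}|x_\varepsilon^{-1}y|^{2-Q}.\tag{8}$$

## 4. Proof of Theorem A

We use the dual quotient. For $0\ne g\in L^{q'}\cap L^{p'}$ put
$$J(g)=\frac{\|Tg\|^2-\|\Pi Tg\|^2}{\|g\|_{p'}^2}.$$
The numerator is $\|w\|^2=\int gw$, where $w=Tg-\Pi Tg\in D_\Omega$. By Hölder's inequality $J(g)\le1/S_p$. Equality holds when $g$ is a multiple of $u^{p-1}$ for a ground state $u$.

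**A general expansion.** Let $F=F_\varepsilon$ satisfy $0\le F\le C\langle y\rangle^{-Q-1}$ and $F\to V^{q-1}$ a.e., with $V\in\mathcal U$. For any $x$ and $\rho>0$, possibly depending on $\varepsilon$, let
$$g=\frac{\rho^{-Q}F(\delta_{1/\rho}(x^{-1}\,\cdot))}{\int F},\qquad r=\|\Pi Tg\|^2>0,\qquad \tau=\frac{S(\int F)^2\rho^{Q-2}r}{\|F\|_{q'}^2}.$$
Since $\|V^{q-1}\|_{q'}^2=SE$,
$$\tau=(1+o(1))\,a(V)^2\rho^{Q-2}r/E.\tag{9}$$
Scaling and (F1) give
$$SJ(g)\le\rho^{(Q-2)\sigma}(1-\tau)\frac{\|F\|_{q'}^2}{\|F\|_{p'}^2},$$
with equality if $F=V^{q-1}$.

The derivative of $\theta\mapsto\log\|F\|_{1/\theta}$ is $-\int F_\theta\log F_\theta$, where $F_\theta=F^{1/\theta}/\int F^{1/\theta}$. Also $1/q'-1/p'=\sigma/q$. The mean value theorem and dominated convergence therefore give
$$\log\frac{\|F\|_{q'}^2}{\|F\|_{p'}^2}=-\frac{2\sigma}{q}\int\frac{V^q}{E}\log\frac{V^q}{E}+o(\sigma).$$
Using (9), we obtain, whenever $J(g)>0$,
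$$\frac{\log(SJ(g))}{\sigma}-\log\sigma\le\log\frac{\tau}{\sigma}+\frac{\log(1-\tau)}{\sigma}-\log r+\Lambda(V)+o(1),\tag{10}$$
with equality if $F=V^{q-1}$. Put $I_\varepsilon=\sigma^{-1}\log(S/S_p)-\log\sigma$.

**Lower bound.** Fix any $V\in\mathcal U$. Take $F=V^{q-1}$, a minimum point $x$ of $\mathcal R$, and $\rho^{Q-2}=\sigma E/(a(V)^2m)$. Then $\tau=\sigma r/m$, and $\limsup r\le m$ by Lemma 2(b). Hence
$$I_\varepsilon\ge-1-\log m+\Lambda(V)+o(1).\tag{11}$$

**Upper bound.** Take ground states, and a subsequence as in §3 with limit profile $U$. Apply (10) with $F=v^{p-1}$ and $g=f$, so that $r=\|h\|^2$. This gives
$$I_\varepsilon\le\log\frac\tau\sigma-\frac\tau\sigma-\log\|h\|^2+\Lambda(U)+o(1).\tag{12}$$

**Comparison.** By (11) and (12), for every $V\in\mathcal U$,
$$\Big(\frac\tau\sigma-1-\log\frac\tau\sigma\Big)+\log\frac{\|h\|^2}{m}+\Lambda(V)-\Lambda(U)\le o(1).$$
The first term is nonnegative, and $\liminf\|h\|^2\ge\mathcal R(x_0)\ge m$ by Lemma 2(a). Hence $U$ maximizes $\Lambda$. Taking $V=U$ gives
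$$\tau/\sigma\to1,\qquad\|h\|^2\to m=\mathcal R(x_0),\qquad I_\varepsilon\to\Lambda_*-1-\log m .$$
The last limit does not depend on the subsequence. Since $\sigma=\varepsilon/q+O(\varepsilon^2)$, it gives the expansion of $S_p$.

Assertion (i) was proved in §3. Assertion (ii) follows from $\tau/\sigma\to1$, (8) and (9).

For (iii), write $u/\alpha=Tf-h$. By (8), $f\to0$ uniformly away from $x_0$, so $Tf\to\Gamma_{x_0}$ locally uniformly off $x_0$. By Lemma 2(a), $h\to h_{x_0}$ in $D$, and hence locally uniformly in $\Omega$ by (4). Finally, (ii) and (8) give $\alpha^2/\varepsilon\to E/(qm)$ and the bound $u=O(\sqrt\varepsilon)$. ∎

## 5. Proof of Theorem B

**(a)** We have $\Gamma_x^q\asymp|x^{-1}\,\cdot|^{-2Q}$. If this function were integrable on $\mathbb G\setminus\Omega$, then $|B_r(x)\setminus\Omega|=o(r^{2Q})$. So (2) gives $\mathcal R=\infty$ on $\partial\Omega$.

Exterior corkscrews give $|B_r(x)\setminus\Omega|\ge cr^Q$. In step at most two, $B_r(x)$ contains the Euclidean ball of radius $cr^2$ about $x$ for small $r$. For a Lipschitz domain this gives $|B_r(x)\setminus\Omega|\ge cr^{2N}\ge cr^{2Q}$.

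**(b)** The function $\Gamma_0^\kappa$ is constant on $\Omega$, so it lies in $D_\Omega^\perp$. Also $\Gamma_0^k-\Gamma_0^\kappa\in D_\Omega$ for $k>\kappa$. Hence $h_0=\Gamma_0^\kappa$ and $\mathcal R(0)=\kappa$.

Write $\omega=\omega_0^\kappa$. For $x\in\overline\Omega$, two applications of (F3) give
$$\int\Gamma_x\,d\omega=\lim_{k\to\infty}\langle\Gamma_x^k,h_0\rangle=\lim_{k\to\infty}\int h_0\,d\omega_x^k=\kappa.\tag{13}$$
If $\mathcal R(x)<\infty$, this says that $\langle h_x,h_0\rangle=\kappa$. Therefore
$$\mathcal R(x)-\kappa=\|h_x-h_0\|^2\ge S\,\|\Gamma_x-\Gamma\|^2_{L^q(\mathbb G\setminus\Omega)}.\tag{14}$$
Suppose the right side vanishes. Then for $y\notin\Omega$ we have $\Gamma(x^{-1}y)=\Gamma(y)$, so $x^{-1}y\notin\Omega$. Iterating gives $\Gamma(x^{-j}y)=\Gamma(y)$ for all $j\geq1$. Since $\Gamma$ vanishes at infinity, $x=0$.

Now let $0\ne\nu\in\mathbb R^N$, and let $Y$ be the right-invariant field with $Y(0)=\nu$. By (14) and Fatou's lemma,
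$$\tfrac12\nabla_e^2\mathcal R(0)[\nu,\nu]\ge S\,\|Y\Gamma\|^2_{L^q(\mathbb G\setminus\Omega)}.$$
The right side is positive. Otherwise $\Gamma$ would be constant on the unbounded integral curves of $Y$ through points of $\{\Gamma<\kappa\}$.

**(c)** The Euclidean precedents are [FGM, PR]. Call a bounded open set *good* if its Robin function has a unique minimum point, and this point is interior and nondegenerate. Gauge balls are good by (b).

Let $\zeta_r$ be a rescaled cutoff, equal to $1$ on $B_r(z)$ and supported in $B_{2r}(z)$. For every $w\in D$,
$$\|\zeta_rw\|\le\|\nabla w\|_{L^2(B_{2r}(z))}+C\|w\|_{L^q(B_{2r}(z))}\to0\qquad(r\to0).\tag{15}$$

*Removing one ball.* Let $\Omega$ be good with minimum point $\bar x$. Let $K$ be a closed Euclidean ball shrinking to a point $z\in\Omega\setminus\{\bar x\}$. By (15), $\Pi_{\Omega\setminus K}\to\Pi_\Omega$ strongly. By (3), $\mathcal R_{\Omega\setminus K}\to\mathcal R_\Omega$ in $C^2$ near $\bar x$. Also $\mathcal R_{\Omega\setminus K}\ge\mathcal R_\Omega$ everywhere. So $\Omega\setminus K$ is good for small $K$, and its minimum point and minimum value converge to those of $\Omega$.

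*Iteration.* Start from a gauge ball $\Omega_0$, with $C_{-1}=\mathbb G$ and $\mu_{-1}=\infty$. Suppose $\Omega_j$ is good, with Robin function $\mathcal R_j$, minimum point $x_j\in\operatorname{int}C_{j-1}$ and minimum value $m_j<\mu_{j-1}$. Choose successively:

- a closed Euclidean ball $C_j\subset\Omega_j\cap C_{j-1}$ centered at $x_j$, of radius at most $2^{-j}$;
- a number $\mu_j\in(m_j,\mu_{j-1})$ with $\mathcal R_j>\mu_j$ outside $C_j$, which exists by lower semicontinuity;
- a closed Euclidean ball $K_j\subset C_j$ such that $\Omega_{j+1}=\Omega_j\setminus K_j$ is good, $x_{j+1}\in\operatorname{int}C_j$ and $m_{j+1}<\mu_j$.

Let $\{x_*\}=\bigcap C_j$ and $\Omega=\Omega_0\setminus(\{x_*\}\cup\bigcup K_j)$. The balls $K_j$ are disjoint, avoid $x_*$, and converge to $x_*$. So $\Omega$ is connected, equals $\operatorname{int}\overline\Omega$, and is smooth away from $x_*\in\partial\Omega$.

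By (15) at $z=x_*$, we have $D_\Omega=\bigcap D_{\Omega_j}$. Hence $\mathcal R_\Omega=\sup_j\mathcal R_j$. For each $i$,
$$\mathcal R_i(x_*)\le\liminf_j\mathcal R_i(x_j)\le\liminf_j m_j\le\inf_j\mu_j .$$
Any $x\ne x_*$ lies outside some $C_j$, so $\mathcal R_\Omega(x)>\mu_j$. Thus $x_*$ is the unique minimum point of $\mathcal R_\Omega$, and Theorem A applies. ∎

## 6. Local Pohozaev identities

From now on $\mathbb G=\mathbb H^n$. Fix $\eta\in C_c^\infty(B_5)$ with $\eta=1$ on $B_4$. Let $A$ be either $Z$ or a right-invariant field $Y$, and put $c_Z=Q-2$, $c_Y=0$. Define
$$\mathcal B(w_1,w_2)=\int(w_1\nabla w_2-w_2\nabla w_1)\cdot\nabla\eta,\qquad \mathcal P_A(w)=\mathcal B(w,Aw).$$
The quadratic form $\mathcal P_A$ is continuous on $C^2(\overline{B_5}\setminus B_4)$.

**Lemma 4.** *If $w>0$ is smooth and $Lw=cw^{p-1}$ in $B_6$ for a constant $c$, then*
$$\mathcal P_A(w)=\int\Big(c_A\sigma\eta-\frac{p-2}{p}A\eta\Big)\,wLw.\tag{16}$$
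*If $B_6\subset\Omega$ and $|x|<1$, then*
$$\mathcal P_A(G_x)=A\mathcal R(x)+c_A\mathcal R(x).\tag{17}$$

*Proof.* For functions smooth in $B_6$, integration by parts gives $\mathcal B(w_1,w_2)=\int\eta(w_1Lw_2-w_2Lw_1)$. We have
$$LY=YL,\qquad LZ=ZL+2L,\qquad\operatorname{div}Y=0,\qquad\operatorname{div}Z=Q.$$
The equation gives $wALw-(Lw)Aw=\frac{p-2}{p}A(wLw)$. Integrating by parts and using $2-Q(p-2)/p=(Q-2)\sigma$ yields (16).

If $\varphi$ is harmonic in $B_6$, then $\mathcal B(\varphi,\Gamma_x)=\varphi(x)$. By invariance and homogeneity, $A\Gamma_x=-(A_x+c_A)\Gamma_x$, where $A_x$ acts on the pole. Hence $\mathcal B(\varphi,A\Gamma_x)=-A\varphi(x)-c_A\varphi(x)$.

The function $Ah_x$ is harmonic in $B_6$, so $\mathcal B(h_x,Ah_x)=0$. Also $\mathcal B(\Gamma_x,A\Gamma_x)=0$. Indeed, this number is unchanged when $\eta$ is replaced by $\eta\circ\delta_{1/r}$ with $r\ge1$, and it is then $O(r^{2-Q})$.

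Expanding $G_x=\Gamma_x-h_x$, we get $\mathcal P_A(G_x)=2(Ah_x)(x)+c_Ah_x(x)$. This is (17), since $H$ is symmetric. ∎

**Lemma 5.** *Take a low-energy sequence as in §3. Let $d=d_\varepsilon$ satisfy $B_{9d}(x_\varepsilon)\subset\Omega$ and $d/\rho\to\infty$. Then*
$$\frac{\sigma\|u\|^2}{\alpha^2}=\mathcal R(x_\varepsilon)+o(d^{2-Q}),\qquad h(x_\varepsilon)=\mathcal R(x_\varepsilon)+o(d^{2-Q}).\tag{18}$$
*If $x_0\in\Omega$, then $\varepsilon M^2\to qa^2\mathcal R(x_0)/E$. If $x_0=0$ and $B_{10}\subset\Omega$, then $Mu\to aG_0$ in $C^\infty_{\rm loc}(B_8\setminus\{0\})$.*

*Proof.* Let $\Omega'=\delta_{1/d}(x_\varepsilon^{-1}\Omega)\supset B_9$, and mark its Green and Robin functions by primes. Then $\mathcal R'(0)=d^{Q-2}\mathcal R(x_\varepsilon)$. Put $\beta=\rho/d$ and
$$w(y)=\alpha^{-1}d^{Q-2}u(x_\varepsilon\delta_dy)=\frac{\beta^{2-Q}v(\delta_{1/\beta}y)}{\int v^{p-1}}.$$
In $\Omega'$ we have $Lw=g:=c_\varepsilon w^{p-1}$, where $c_\varepsilon=O(\beta^{(Q-2)(p-1)-Q})\to0$. The function $g$ is a probability density, and (6) gives
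$$w\le C|y|^{2-Q},\qquad g\le C\beta|y|^{-Q-1}.$$

The kernels $G'(y,\cdot)$ and $H'(y,\cdot)$ lie between $0$ and $\Gamma_y$. For $y$ in a compact subset of $B_8\setminus\{0\}$, the functions $G'(y,\cdot)$ are therefore uniformly bounded and harmonic near $0$. So is $H'(0,\cdot)$, since $H'(0,\cdot)\le\Gamma|_{\partial B_9}$ in $B_9$ by the maximum principle. These functions are thus equicontinuous near $0$, and
$$\int H'(0,z)g(z)\,dz=\mathcal R'(0)+o(1),\qquad w=\int G'(\cdot,z)g(z)\,dz=G_0'+o(1),$$
the latter locally uniformly in $B_8\setminus\{0\}$. The first formula is the second part of (18).

Since $G_0'\ge\Gamma-\Gamma|_{\partial B_9}\geq c>0$ in $B_8$, interior estimates give $w-G'_0\to0$ in $C^\infty_{\rm loc}(B_8\setminus\{0\})$. Now apply Lemma 4 with $A=Z$, using $Z(0)=0$ and $\int_{|y|>4}gw\to0$. We obtain
$$\mathcal R'(0)+o(1)=\sigma\int gw=\sigma\alpha^{-2}d^{Q-2}\|u\|^2.$$
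This is the first part of (18). The remaining claims follow from (8) by taking $d$ constant, with $d=1$ for the last one. ∎

## 7. Proof of Theorem C

Applying local Pohozaev identities to a normalized difference of solutions is a known Euclidean technique; see [DLY]. In $\mathbb H^n$, a direct comparison would require locating the two peaks to within $o(\rho^2)$ in the vertical direction. We avoid this by centering each solution at its own peak, and including the Euclidean distance between the peaks in the normalization.

After a translation and a dilation, $x_0=0$ and $B_{10}\subset\Omega$. Suppose that $u_1\ne u_2$ along a sequence $\varepsilon\to0$. We pass to subsequences freely.

By (8), $u_i$ attains its maximum $M_i$ at a point $x_i\to0$. By Lemma 5, $M_1/M_2\to1$. Put $M=M_1$, $\rho=M^{-(p-2)/2}$, and
$$\tilde u_i(y)=u_i(x_iy),\qquad v_i=M^{-1}\tilde u_i\circ\delta_\rho .$$
By Proposition 3, Lemma 5 and interior estimates:

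- $\sigma M^2$ is bounded, and $Mu_i\to aG_0$ in $C^\infty_{\rm loc}(B_8\setminus\{0\})$;
- $v_i\le C\langle y\rangle^{2-Q}$, $v_i\to U$ in $C^\infty_{\rm loc}$, and $\nabla_ev_i(0)=0$.

Define
$$\Theta_0=|x_1-x_2|_e,\qquad \Theta_1=\sup_{B_{6/\rho}}\langle y\rangle^{Q-2}|v_1-v_2|,\qquad \Theta_2=M\sup_{\Omega\setminus B_3}|u_1-u_2|.$$
Then $\Theta=\Theta_0+\Theta_1+\Theta_2>0$. We show that each $\Theta_j$ is $o(\Theta)$, which is a contradiction.

For $\frac14\le|y|\le6$,
$$M\big|(\tilde u_1-\tilde u_2)(y)-(u_1-u_2)(x_1y)\big|=M|u_2(x_1y)-u_2(x_2y)|\le C\Theta_0.\tag{19}$$
On the same set $M|\tilde u_1-\tilde u_2|\le C\Theta_1$. Hence $M|u_1-u_2|\le C\Theta$ on $\Omega\setminus B_{1/2}$.

Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and let $\chi_i=\chi(x_i^{-1}\,\cdot)$. We have $|\chi_1-\chi_2|\le C\Theta_0$, and $u_i\le C/M$ outside $B_{1/2}$. Therefore
$$|(1-\chi_1)u_1^s-(1-\chi_2)u_2^s|\le C\Theta M^{-s}\qquad\text{for }s\in\{p-1,p\}.\tag{20}$$

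**Step 1: the inner limit.** Let $\phi_\varepsilon=(v_1-v_2)/\Theta$. Since $(Q-2)(p-2)\to4$, on $B_{6/\rho}$ we have
$$|\phi_\varepsilon|\le\langle y\rangle^{2-Q},\qquad|L\phi_\varepsilon|=\frac{|v_1^{p-1}-v_2^{p-1}|}{\Theta}\le C\langle y\rangle^{-7/2}|\phi_\varepsilon|.\tag{21}$$
By interior estimates, $\phi_\varepsilon\to\phi$ in $C^\infty_{\rm loc}$, where $L\phi=(q-1)U^{q-2}\phi$ and $\nabla_e\phi(0)=0$. By the decay and the maximum principle, $\phi=T(L\phi)\in D$.

By (MU), $\phi=c(ZU+\frac{Q-2}2U)+YU$. The first summand is even, so $0=\nabla_e\phi(0)=\nabla_e^2U(0)\,Y(0)$. The explicit form of $U$ shows that $\nabla^2_eU(0)$ is negative definite. Hence $Y=0$. Integration by parts now gives
$$b:=(q-1)\int U^{q-2}\phi=-\frac{Q-2}{2}\,ac,\qquad\int U^{q-1}\phi=0.\tag{22}$$

**Step 2: the outer limit.** Let $\psi_\varepsilon=M(u_1-u_2)/\Theta$ and $\nu=\lim(x_1-x_2)/\Theta\in\mathbb R^{2n+1}$. For $x\in\Omega\setminus B_3$, (5) and (20) give
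$$\begin{aligned}\psi_\varepsilon(x)={}&\int G(x,x_1y)\,\chi\,\frac{M(\tilde u_1^{p-1}-\tilde u_2^{p-1})}{\Theta}\,dy\\&+\int\frac{G(x,x_1y)-G(x,x_2y)}{\Theta}\,\chi\,M\tilde u_2^{p-1}\,dy+O(M^{2-p}).\end{aligned}$$
The functions $G(x,\cdot)$ are harmonic in $B_3$ and lie between $0$ and $\Gamma_x$. So they are bounded in $C^2(\overline{B_{5/2}})$, uniformly in $x$.

Substitute $y=\delta_\rho y'$ and note that $M^p\rho^Q\to1$. By (21) and dominated convergence,
$$\psi_\varepsilon\to\psi:=\frac{d}{ds}\Big|_{s=0}(a+sb)\,G_{s\nu}\qquad\text{uniformly on }\Omega\setminus B_3.\tag{23}$$
In $B_8\setminus\overline{B_3}$ we have $L\psi_\varepsilon=V_\varepsilon\psi_\varepsilon$, with $V_\varepsilon\to0$ in $C^\infty_{\rm loc}$. So the convergence also holds in $C^2(\overline{B_5}\setminus B_4)$.

**Step 3: both limits vanish.** Split $\int u_i^p=\int\chi\tilde u_i^p+\int(1-\chi_i)u_i^p$. By (20)–(22),
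$$\Theta^{-1}\int(u_1^p-u_2^p)\to q\int U^{q-1}\phi=0 .$$
By (16),
$$\mathcal P_A(u_i)=c_A\sigma\int u_i^p+\int_{\Omega\setminus B_4}\vartheta\,u_i^p,$$
where $\vartheta$ is uniformly bounded and independent of $i$. Outside $B_4$ we have $|u_1^p-u_2^p|\le C\Theta M^{-p}$. Since $\sigma M^2$ is bounded, it follows that
$$\Theta^{-1}\big(\mathcal P_A(Mu_1)-\mathcal P_A(Mu_2)\big)\to0 .$$
The left side also converges to the derivative of $\mathcal P_A$ at $aG_0$ in the direction $\psi$. By (17) and (23), therefore,
$$\frac{d}{ds}\Big|_{s=0}(a+sb)^2\,(A\mathcal R+c_A\mathcal R)(s\nu)=0 .$$

Take $A=Y$. Since $\nabla_e\mathcal R(0)=0$, we get $\nabla_e^2\mathcal R(0)[\nu,Y(0)]=0$ for every $Y$. By nondegeneracy, $\nu=0$.

Now take $A=Z$. We get $2ab(Q-2)\mathcal R(0)=0$, so $b=0$. By (22) and (23), $\phi=0$ and $\psi=0$. In particular $\Theta_0+\Theta_2=o(\Theta)$.

**Step 4: conclusion.** By (19) and Step 3, $|\phi_\varepsilon|=o(M^{-2})=o(\rho^{Q-2})$ on $\partial B_{6/\rho}$. Since $\phi_\varepsilon\to0$ locally uniformly, (21) gives $|L\phi_\varepsilon|\le o(1)\langle y\rangle^{-Q-1}$ on $B_{6/\rho}$. The maximum principle yields
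$$|\phi_\varepsilon|\le o(\rho^{Q-2})+o(1)\,T\big(\langle\cdot\rangle^{-Q-1}\big)\le o(1)\langle y\rangle^{2-Q}\qquad\text{on }B_{6/\rho}.$$
Thus $\Theta_1=o(\Theta)$ as well, which is the desired contradiction. ∎

## 8. Proof of Theorem D

Let $\Omega=B_R=\{\Gamma>\kappa\}$. Ground states concentrate at $0$ by Theorems A and B(b). To extend this to all low-energy sequences, we use an inequality that holds for every solution.

**Lemma 6.** *Let $u$ solve (1) in $B_R$, and define $\alpha$ and $h$ as in §3. With $\theta_0=2^{2-Q}$,*
$$\|h\|^2\le\theta_0\kappa+(1-\theta_0)\frac{\sigma\|u\|^2}{\alpha^2}.\tag{24}$$

*Proof.* Constants in this proof may depend on $u$.

*A Pohozaev inequality.* We compare $u$ with its dilates, a device also used in [RS]. For $\lambda>1$ let $u_\lambda=u\circ\delta_\lambda\in D_\Omega$ and $z=u_\lambda-u$. Since $u$ is bounded and $p>2$, Taylor's formula gives
$$\int u^{p-1}z=\frac1p\int(u_\lambda^p-u^p)+O(\|z\|_2^2).$$
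Hence
$$\|z\|^2=\|u_\lambda\|^2-\|u\|^2-2\int u^{p-1}z=\Big(\lambda^{2-Q}-1-\frac2p(\lambda^{-Q}-1)\Big)\|u\|^2+O(\|z\|_2^2).$$

The embedding $D_\Omega\subset L^2$ is compact. By Ehrling's lemma, for each $\theta>0$,
$$\|z\|_2\le\theta\|z\|+C_\theta\|z\|_{H^{-1}(\mathbb R^{2n+1})}.$$
Moving the dilation onto the test function shows that the last norm is $O(\lambda-1)$. Therefore
$$\frac{\|z\|^2}{\lambda-1}\to(Q-2)\sigma\|u\|^2\qquad\text{as }\lambda\downarrow1.$$
Put $k=\lambda^{Q-2}\kappa$. The function $u_\lambda$ vanishes on the shell $\Sigma_k=\{\kappa<\Gamma<k\}$. So
$$\limsup_{k\downarrow\kappa}\frac1{k-\kappa}\int_{\Sigma_k}|\nabla u|^2\le\frac{\sigma\|u\|^2}{\kappa}.\tag{25}$$

*The boundary density.* Let $\varphi\in C_c^\infty(\mathbb H^n)$. Test (1) with $\varphi\,(\Gamma_0^k-\Gamma_0^\kappa)/(k-\kappa)$ and let $k\downarrow\kappa$. This gives
$$\alpha\langle h,\varphi\rangle=\int u^{p-1}\varphi-\langle u,\varphi\rangle=\lim_{k\downarrow\kappa}\frac1{k-\kappa}\int_{\Sigma_k}\varphi\,\nabla u\cdot\nabla\Gamma .$$
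By the coarea formula, $(k-\kappa)^{-1}\int_{\Sigma_k}\varphi^2|\nabla\Gamma|^2\to\int\varphi^2d\omega$, where $\omega=\omega_0^\kappa$. By Cauchy–Schwarz, (25) and the Riesz representation theorem, $Lh=g\,\omega$ for some $g\in L^2(\omega)$ with
$$\kappa\int g^2d\omega\le\frac{\sigma\|u\|^2}{\alpha^2}.\tag{26}$$
Here $g\ge0$ because $h$ is a potential. Taking $\varphi=1$ near $\overline\Omega$ gives $\int g\,d\omega=1$.

*A Schur test.* On $\partial B_R\times\partial B_R$, the symmetric kernel $\Gamma_x(y)-\theta_0\kappa$ is nonnegative, because $|x^{-1}y|\le2R$. By (13), its $\omega$-integral in either variable is $(1-\theta_0)\kappa$. Using (F4) and $2g(x)g(y)\le g(x)^2+g(y)^2$, we obtain
$$\|h\|^2-\theta_0\kappa=\iint(\Gamma_x(y)-\theta_0\kappa)\,g(x)g(y)\,d\omega(x)\,d\omega(y)\le(1-\theta_0)\kappa\int g^2d\omega .$$
With (26), this proves (24). ∎

**Every low-energy sequence in $B_R$ concentrates at $0$.** Take any subsequence as in §3, and define $d$ by $9d=\operatorname{dist}(x_\varepsilon,\partial\Omega)$.

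The set $\Omega$ is convex, and each ball $B_r(\xi)$ is symmetric about $\xi$ in the Euclidean sense. Hence
$$|B_r(\xi)\setminus\Omega|\ge\tfrac12|B_r|\qquad(\xi\in\partial\Omega,\ r>0).$$
Apply this at a boundary point nearest to $x_\varepsilon$. With $r=d$, inequality (2) gives $\mathcal R(x_\varepsilon)\ge cd^{2-Q}$. With $r=\rho$, it shows that $d/\rho\to\infty$. Otherwise $v$ would vanish on a subset of a fixed ball with measure bounded below, contradicting $v\to U>0$ in $L^q$.

So Lemma 5 applies, and its error terms are $o(\mathcal R(x_\varepsilon))$. By (4), $h(x_\varepsilon)^2\le\|h\|^2\mathcal R(x_\varepsilon)$. With (18) this gives
$$\frac{\sigma\|u\|^2}{\alpha^2}=(1+o(1))\,\mathcal R(x_\varepsilon)\le(1+o(1))\|h\|^2 .$$
Inserting this into (24) yields $\limsup\|h\|^2\le\kappa$. By Lemma 2(a), $\mathcal R(x_0)\le\kappa$. By Theorem B(b), $x_0=0$.

**Conclusion.** Suppose there were $\varepsilon_j\to0$ and, for each $j$, two distinct solutions with $\|u\|^2\le E+1/j$. Their energies are at least the ground state energy, so they form two low-energy sequences. Both concentrate at $0$, which is a nondegenerate critical point of $\mathcal R$ by Theorem B(b). This contradicts Theorem C.

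Hence there are $\varepsilon_0,\gamma>0$ for which at most one solution has $\|u\|^2\le E+\gamma$. After decreasing $\varepsilon_0$, the ground state is such a solution.

Unitary rotations and the map $(z,t)\mapsto(\bar z,-t)$ preserve problem (1) and the energy. By uniqueness they fix $u_\varepsilon$. The boundary bound and the limits follow from Theorem A with $x_0=0$, $m=\kappa$ and $G_0=\Gamma-\kappa$. ∎
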